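\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Orm}{\operatorname{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{t}}
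\newcommand{\X}{\mathtt{X}}
\newcommand{\Rtw}{R_{\varpi}}
\newcommand{\br}[1]{\{#1\}}
\newcommand{\dgal}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\pr}[2]{\langle #1\mid #2\rangle}

\begin{document}

\title{Quasi-Poisson varieties in types $B,C,D$ as fixed loci in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arthamonov and Fairon proved that a double quasi-Poisson bracket with a compatible anti-involution makes each twisted representation space quasi-Poisson for a product of orthogonal and symplectic groups, and that moment maps are inherited. We give a short self-contained proof of their theorem, over any base $\oplus_s\CC e_s$ and for mixed types. The twisted space is the fixed scheme of an involution of the ordinary representation space, and each required identity is the restriction of its type $\mathtt A$ counterpart evaluated on invariant functions. The argument needs no explicit basis of a Lie algebra and does not distinguish between types.
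\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be an associative $\CC$-algebra and $\Rep(A,N)$ the scheme of its $N$-dimensional representations, with coordinate functions $a_{ij}$ for $a\in A$. Van den Bergh \cite{VdB} showed that a double (quasi-)Poisson bracket $\dgal{-,-}$ on $A$ turns $\Rep(A,N)$ into a (quasi-)Poisson $\Gl_N$-scheme through
\begin{equation}\label{Eq:VdB}
 \br{a_{ij},b_{kl}}=\dgal{a,b}_{kj,il},\qquad\text{where } (c\otimes d)_{kj,il}=c_{kj}d_{il}.
\end{equation}
Other symmetry groups were considered by Turaev \cite{Tu} and by Massuyeau and Turaev \cite{MT}. Olshanski and Safonkin \cite{OS} obtained orthogonal and symplectic versions of the Poisson statement when $A$ carries an anti-involution. The quasi-Poisson statement is the main result of Arthamonov and Fairon \cite{AF}. Its simplest instance reads as follows, with $(c\otimes d)^\circ=d\otimes c$.

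\begin{thm}[\cite{AF}]\label{Thm:Intro}
Let $\dgal{-,-}$ be a double quasi-Poisson bracket on $A$, and let $\phi$ be an involutive anti-automorphism with $\phi^{\otimes2}\dgal{a,b}=\dgal{\phi(a),\phi(b)}^\circ$ for all $a,b\in A$. Then
\[
 \br{a_{ij},b_{kl}}=\tfrac12\dgal{a,b}_{kj,il}+\tfrac12\dgal{\phi(a),b}_{ki,jl}
\]
defines an $\Orm_N$-quasi-Poisson bracket on the quotient of $\CC[\Rep(A,N)]$ by the relations $\phi(a)_{ij}=a_{ji}$.
\end{thm}

The full result \cite[Thm.~5.12]{AF}, which contains \cite[Thms.~4.6 and 4.7]{AF}, is relative to a base $\oplus_s\CC e_s$. It lets each index $s$ be orthogonal or symplectic, and it includes group-valued moment maps. Our aim is to reprove it in this generality, see Theorem~\ref{Thm:Main}. The Poisson analogue \cite[Thm.~5.11]{AF} comes with the same proof.

\medskip

The proof in \cite{AF}, which is the only one we know of, is a direct verification on the twisted space. The Jacobiator is written as a sum of eight triple brackets, each of which expands into eight terms. These are matched with the Cartan trivector, computed in an explicit basis. This is done for $\mathfrak{o}(n)$, then for $\mathfrak{sp}(2n)$, and is then adapted to mixed types. Moment maps require a further calculation in each basis.

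We avoid these calculations by means of two observations. First, the infinitesimal action on a function $f$ can be stored in a single matrix $Df$, and the quasi-Poisson and moment map conditions become
\[
 \Jac(f,g,h)=\tfrac14\tr\big(Df\,[Dg,Dh]\big),\qquad \br{\Xi,f}=\tfrac12(\Xi\,Df+Df\,\Xi).
\]
The group enters only through $D$. Second, the twisted space is the fixed scheme of an involution $\sigma$ preserving \eqref{Eq:VdB}. If $f$ is $\sigma$-invariant, the matrix $Df$ computed for the general linear group already lies in the orthogonal or symplectic Lie algebra along the fixed scheme. Hence both identities restrict from type $\mathtt A$ without change. We also prove the type $\mathtt A$ identities, so that no result of \cite{AF,OS,VdB} is used.

\medskip

Inducing a Poisson bracket on a fixed locus through invariant functions is a known device, due to Fernandes and Vanhaecke \cite[Prop.~3.4]{FV} and Xu \cite[\S4.1]{Xu}; see also \cite{Fe}. Takegoshi \cite[Thm.~3.1]{Ta} proved a fixed locus theorem for quasi-Hamiltonian $2$-forms on manifolds with a compact group action. It does not apply here, since our brackets may be degenerate and our schemes singular or non-reduced. Fixed loci in quiver varieties are studied in \cite{Li}, and the analogy between twisted representation spaces and fixed subgroups of $\Gl_N$ is pointed out in \cite{OS}. What we add is the quasi-Poisson form of the device and the observation that it yields the theorem of \cite{AF}.

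\medskip

\textbf{Layout.} Section~\ref{S:Basics} contains the definitions. Section~\ref{S:A} treats type $\mathtt A$. In Section~\ref{S:BCD} we construct the involution and prove the theorem.

\section{Basics}\label{S:Basics}

Throughout, $A$ is a finitely generated unital $\CC$-algebra over $A_0=\oplus_{s\in I}\CC e_s$, where the $e_s$ are finitely many orthogonal idempotents with sum $1$. We write $d=d'\otimes d''$ for $d\in A^{\otimes 2}$. Linear maps between commutative algebras are applied to matrices entry by entry. Our normalisations are those of \cite{AF}.

\subsection{Quasi-Poisson geometry}\label{ss:qP}

Let $K\subset\Gl_N$ be an algebraic group such that the trace form is non-degenerate on its Lie algebra $\kg$, and let $(F_p)$, $(\check F_p)$ be dual bases of $\kg$. Let $K$ act on an affine scheme $M$, with $\xi\in\kg$ acting on $\CC[M]$ by the derivation $\xi_M$. For $f\in\CC[M]$, define $D_\kg f\in\kg\otimes\CC[M]$ by
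\begin{equation}\label{Eq:D}
 \tr(\xi\,D_\kg f)=\xi_M(f)\qquad\forall\xi\in\kg .
\end{equation}
Thus $D_\kg f=\sum_p(F_p)_M(f)\,\check F_p=\sum_p(\check F_p)_M(f)\,F_p$, and $D_\kg$ is a derivation.

Let $\br{-,-}$ be a $K$-invariant antisymmetric biderivation of $\CC[M]$. Its Jacobiator
\[
 \Jac(f,g,h)=\br{f,\br{g,h}}+\br{g,\br{h,f}}+\br{h,\br{f,g}}
\]
is a derivation in each argument. The bracket is \emph{Poisson} if $\Jac=0$, and \emph{quasi-Poisson} \cite{AKSM} if $\Jac=\frac12\psi_M$ for
\[
 \psi=\frac1{12}\sum_{p,q,r}\tr(\check F_p[\check F_q,\check F_r])\,F_p\wedge F_q\wedge F_r
 =\frac12\sum_{p,q,r}\tr(\check F_p[\check F_q,\check F_r])\,F_p\otimes F_q\otimes F_r .
\]
In terms of $D_\kg$, the quasi-Poisson condition is therefore
\begin{equation}\label{Eq:qP}
 \Jac(f,g,h)=\tfrac14\tr\big(D_\kg f\,[D_\kg g,D_\kg h]\big).
\end{equation}

In the Poisson case, a \emph{moment map} is an equivariant morphism $Y:M\to\kg\simeq\kg^*$ with $\br{\tr(\xi Y),-}=\xi_M$ for all $\xi\in\kg$, that is,
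\begin{equation}\label{Eq:mom}
 \br{Y,f}=D_\kg f .
\end{equation}
In the quasi-Poisson case, it is an equivariant morphism $\Xi:M\to K$ such that
\[
 \br{\Xi^*\mathcal H,-}=\tfrac12\sum_p\Xi^*\big((F_p^L+F_p^R)\mathcal H\big)\,(\check F_p)_M\qquad\forall\mathcal H\in\CC[K],
\]
where $\xi^L,\xi^R$ are the left- and right-invariant vector fields. Both sides are derivations in $\mathcal H$, so it is enough to let $\mathcal H$ run over the entries of the tautological matrix $\gamma$ on $K$. As $\xi^L(\gamma)=\gamma\xi$ and $\xi^R(\gamma)=\xi\gamma$, the condition is equivalent to
\begin{equation}\label{Eq:qmom}
 \br{\Xi,f}=\tfrac12\big(\Xi\,D_\kg f+D_\kg f\,\Xi\big).
\end{equation}

\subsection{Representation spaces and their twists}\label{ss:Rep}

Fix $\alpha\in\N^I$ and put $N=\sum_s\alpha_s$. The commutative algebra $R=\CC[\Rep(A,\alpha)]$ is generated by the entries $a_{ij}$ of $N\times N$ matrices $\X(a)$ depending linearly on $a\in A$. The relations state that $\X(ab)=\X(a)\X(b)$ and that $\X(e_s)$ is the projector onto the $s$-th summand of $\CC^N=\oplus_s\CC^{\alpha_s}$. For $P_1,\dots,P_n\in\Mat_N(\CC)$, set
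\[
 \pr{a_1\otimes\dots\otimes a_n}{P_1,\dots,P_n}=\tr\big(\X(a_1)P_1\cdots\X(a_n)P_n\big)\in R,
\]
extended linearly to $A^{\otimes n}$. Since $a_{ij}=\pr{a}{E_{ji}}$ for the elementary matrix $E_{ji}$, the functions $\pr aP$ generate $R$.

The block-diagonal group $\Gl_\alpha=\prod_s\Gl_{\alpha_s}$ acts on $R$ by $\gamma\cdot\X(a)=\gamma^{-1}\X(a)\gamma$, and its Lie algebra $\gl_\alpha$ by $\xi\cdot\X(a)=[\X(a),\xi]$. Writing $D=D_{\gl_\alpha}$, we get
\begin{equation}\label{Eq:Act}
 \gamma\cdot\pr aP=\pr{a}{\gamma P\gamma^{-1}},\qquad D\pr aP=\sum_{s\in I}\X(e_s)\,[P,\X(a)]\,\X(e_s).
\end{equation}

A \emph{choice of types} is a map $\fs:I\to\{\pm1\}$; we put $\kappa=\sum_s\fs(s)e_s$. A \emph{typed anti-involution} is a linear anti-automorphism $\varpi$ of $A$ which fixes each $e_s$ and satisfies $\varpi^2(a)=\kappa a\kappa$. In other words, $\varpi^2$ is multiplication by $\fs(s)\fs(t)$ on $e_sAe_t$.

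Let $\Theta=\diag(\Theta_s)\in\Gl_\alpha$ satisfy $\Theta_s^T=\fs(s)\Theta_s$; this forces $\alpha_s$ to be even when $\fs(s)=-1$. For an $N\times N$ matrix $x$ over a commutative algebra, put
\[
 x^\dagger=\Theta^{-1}x^T\Theta .
\]
This operation reverses products and preserves traces. Since $\Theta$ is block-diagonal and $\Theta^{-1}\Theta^T=\X(\kappa)$,
\begin{equation}\label{Eq:dagger}
 \X(e_s)^\dagger=\X(\varpi(e_s)),\qquad \X(a)^{\dagger\dagger}=\X(\varpi^2(a)).
\end{equation}
Define
\[
 G=\{\gamma\in\Gl_\alpha\mid\gamma^\dagger\gamma=\Id_N\},\qquad \g=\{\xi\in\gl_\alpha\mid\xi^\dagger=-\xi\}.
\]
Then $G=\prod_sG_s$, with $G_s=\Orm(\alpha_s)$ if $\fs(s)=1$ and $G_s=\Sp(\alpha_s)$ if $\fs(s)=-1$. Its Lie algebra $\g$ is an eigenspace of the isometric involution $\dagger$ of $\gl_\alpha$, so the trace form is non-degenerate on it.

The \emph{twisted representation space} is the spectrum of
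\[
 \Rtw=R/J,\qquad J=\big(\text{entries of }\X(\varpi(a))-\X(a)^\dagger,\ a\in A\big).
\]
We denote by $\pi:R\to\Rtw$ the projection.

\begin{rem}\label{Rem:Std}
The standard choice is $\Theta_s=\Id$ for $\fs(s)=1$ and $\Theta_s=\left(\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right)$ for $\fs(s)=-1$. Row $i$ of $\Theta$ then has a single non-zero entry $\varepsilon_i=\pm1$, in a column $\theta(i)$, and
$E_{ji}^\dagger=\varepsilon_i\varepsilon_jE_{\theta(i)\theta(j)}$.
The ideal $J$ is generated by the elements $a_{ij}-\varepsilon_i\varepsilon_j\,\varpi(a)_{\theta(j)\theta(i)}$. This is the ideal of \cite[\S5.1]{AF}, where $\varepsilon_i\varepsilon_j$ is denoted $\mathfrak{sgn}_\alpha(\theta(i),\theta(j))$. The relation $\X(\varpi(a))=\Theta\X(a)^T\Theta^T$, by which points are described there, corresponds to using $\Theta^T$ in place of $\Theta$. Both conventions are covered, because our $\Theta$ is arbitrary.
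\end{rem}

\subsection{Double brackets}

A \emph{double bracket} \cite{VdB} is a bilinear map $\dgal{-,-}:A\times A\to A^{\otimes2}$ such that
\[
 \dgal{a,b}=-\dgal{b,a}^\circ,\qquad\dgal{a,bc}=\dgal{a,b}c+b\dgal{a,c},\qquad\dgal{a,e_s}=0,
\]
where $b\,d\,c=bd'\otimes d''c$. With $\dgal{a,d}_L=\dgal{a,d'}\otimes d''$ and $\tau(a_1\otimes a_2\otimes a_3)=a_3\otimes a_1\otimes a_2$, put
\[
 \dgal{a,b,c}=\dgal{a,\dgal{b,c}}_L+\tau\dgal{b,\dgal{c,a}}_L+\tau^2\dgal{c,\dgal{a,b}}_L .
\]
The double bracket is \emph{Poisson} if this expression always vanishes, and \emph{quasi-Poisson} if for all $a,b,c$
\begin{equation}\label{Eq:dqP}
\begin{aligned}
 \dgal{a,b,c}=\frac14\sum_{s\in I}\Big(&ce_sa\otimes e_sb\otimes e_s-ce_sa\otimes e_s\otimes be_s-ce_s\otimes ae_sb\otimes e_s+ce_s\otimes ae_s\otimes be_s\\
 &-e_sa\otimes e_sb\otimes e_sc+e_sa\otimes e_s\otimes be_sc+e_s\otimes ae_sb\otimes e_sc-e_s\otimes ae_s\otimes be_sc\Big).
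\end{aligned}
\end{equation}
A \emph{moment map} is an element $\mu=\sum_s\mu_s$ in the Poisson case, and an invertible element $\Phi=\sum_s\Phi_s$ in the quasi-Poisson case, with $\mu_s,\Phi_s\in e_sAe_s$ and, for all $b\in A$,
\begin{align}
 \dgal{\mu_s,b}&=be_s\otimes e_s-e_s\otimes e_sb,\label{Eq:dmom}\\
 \dgal{\Phi_s,b}&=\tfrac12\big(be_s\otimes\Phi_s-e_s\otimes\Phi_sb+b\Phi_s\otimes e_s-\Phi_s\otimes e_sb\big).\label{Eq:dqmom}
\end{align}
Finally, the double bracket is \emph{$\varpi$-typed} if
\begin{equation}\label{Eq:Typed}
 \varpi^{\otimes2}\dgal{a,b}=\dgal{\varpi(a),\varpi(b)}^\circ\qquad\forall a,b\in A.
\end{equation}

\section{From double brackets to brackets in type \texorpdfstring{$\mathtt A$}{A}}\label{S:A}

The next statement is due to Van den Bergh \cite[\S7]{VdB}. The derivation of \eqref{Eq:JacA} below is the usual one (compare \cite[\S2]{OS}), written with traces.

\begin{prop}\label{Pr:A}
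Given a double bracket on $A$, there is a unique antisymmetric biderivation of $R$ with
\begin{equation}\label{Eq:BrA}
 \br{\pr aP,\pr bQ}=\pr{\dgal{a,b}}{P,Q},
\end{equation}
and it is $\Gl_\alpha$-invariant. If the double bracket is Poisson, then $\Jac=0$. If it is quasi-Poisson, then \eqref{Eq:qP} holds for $\kg=\gl_\alpha$. If $\mu$, resp.\ $\Phi$, is a moment map, then $\X(\mu)$ satisfies \eqref{Eq:mom}, resp.\ $\X(\Phi)$ satisfies \eqref{Eq:qmom}.
\end{prop}

\begin{proof}
Put $f=\pr aP$, $g=\pr bQ$ and $h=\pr cS$. By the Leibniz rule, each identity needs to be checked only on such generators. For $d=\dgal{a,b}$, formula \eqref{Eq:BrA} can be read in either of the forms
\begin{equation}\label{Eq:BrMat}
 \br{f,\X(b)}=\X(d')\,P\,\X(d''),\qquad\br{\X(a),g}=\X(d'')\,Q\,\X(d').
\end{equation}

\emph{Existence.} Formula \eqref{Eq:BrA} defines an $R$-valued biderivation on the symmetric algebra of $A\otimes\Mat_N(\CC)$, of which $R$ is a quotient. It is antisymmetric because $\pr{d^\circ}{Q,P}=\pr d{P,Q}$. By \eqref{Eq:BrMat}, the map $\delta(b)=\br{f,\X(b)}$ satisfies $\delta(bc)=\delta(b)\X(c)+\X(b)\delta(c)$ and $\delta(e_s)=0$. So the biderivation kills the relations of $R$ in its second argument, hence in both, and it descends to $R$. It is invariant by \eqref{Eq:Act}, since $\gamma\cdot\pr d{P,Q}=\pr d{\gamma P\gamma^{-1},\gamma Q\gamma^{-1}}$.

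\emph{Jacobiator.} Apply $\br{f,-}$ to each of the two matrices $\X(-)$ in $\br{g,h}=\pr{\dgal{b,c}}{Q,S}$. By \eqref{Eq:BrMat} and $\dgal{b,c}^\circ=-\dgal{c,b}$,
\[
 \br{f,\br{g,h}}=\pr{\dgal{a,\dgal{b,c}}_L}{P,Q,S}-\pr{\dgal{a,\dgal{c,b}}_L}{P,S,Q}.
\]
Cyclicity of the trace gives $\pr{\tau w}{P,Q,S}=\pr w{Q,S,P}$ for $w\in A^{\otimes3}$. Summing over cyclic permutations, we obtain
\begin{equation}\label{Eq:JacA}
 \Jac(f,g,h)=\pr{\dgal{a,b,c}}{P,Q,S}-\pr{\dgal{a,c,b}}{P,S,Q}.
\end{equation}
This settles the Poisson case.

For the rest of the proof we omit $\X$ in matrix products. Pair the $s$-th summand of \eqref{Eq:dqP} with $(P,Q,S)$. The first term gives $\tr(e_s\,aP\,e_s\,bQ\,e_s\,Sc)$. The eight terms give the eight ways of choosing $Pa$ or $-aP$, $Qb$ or $-bQ$, and $Sc$ or $-cS$ in such a trace. Hence, by \eqref{Eq:Act},
\[
 \pr{\dgal{a,b,c}}{P,Q,S}=\frac14\sum_{s\in I}\tr\big(e_s[P,a]\,e_s[Q,b]\,e_s[S,c]\big)=\frac14\tr(Df\,Dg\,Dh).
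\]
Together with \eqref{Eq:JacA}, this is \eqref{Eq:qP}.

\emph{Moment maps.} Inserting \eqref{Eq:dmom} and \eqref{Eq:dqmom} in the second formula of \eqref{Eq:BrMat} gives
\[
 \br{\X(\mu_s),g}=e_s[Q,b]e_s,\qquad\br{\X(\Phi_s),g}=\tfrac12\big(\Phi_s[Q,b]e_s+e_s[Q,b]\Phi_s\big).
\]
Summing over $s$ yields \eqref{Eq:mom} and \eqref{Eq:qmom}.
\end{proof}

\section{From type \texorpdfstring{$\mathtt A$}{A} to types \texorpdfstring{$\mathtt B,\mathtt C,\mathtt D$}{B,C,D}}\label{S:BCD}

In this section, $\fs,\varpi,\alpha,\Theta$ are as in \S\ref{ss:Rep}, the algebra $A$ has a $\varpi$-typed double bracket, and $R$ carries the bracket \eqref{Eq:BrA}.

\subsection{Two preliminary results}

We first normalise moment maps. In \cite{AF} this is deduced from a uniqueness result for moment maps; a single instance of \eqref{Eq:Typed} is enough.

\begin{lem}\label{Lem:Norm}
A moment map $\mu$ can be shifted by an element of $A_0$ to a moment map with $\mu+\varpi(\mu)=0$. A moment map $\Phi$ can be multiplied by an element of $A_0^\times$ to give a moment map with $\varpi(\Phi)=\Phi^{-1}$.
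\end{lem}

\begin{proof}
Fix $s$. Let $e=e_s$, let $u$ be $\mu_s$ or $\Phi_s$, and put $v=\varpi(u)$, so that $\varpi(v)=u$. For $d=\dgal{u,v}$, condition \eqref{Eq:Typed} gives $\varpi^{\otimes2}d=\dgal{v,u}^\circ=-d$.

If $u=\mu_s$, then $d=v\otimes e-e\otimes v$. So $(u+v)\otimes e=e\otimes(u+v)$, and $u+v=\lambda e$ for some $\lambda\in\CC$. We replace $u$ by $u-\frac\lambda2e$, which preserves \eqref{Eq:dmom}.

If $u=\Phi_s$, then $2d=(v\otimes u-u\otimes v)+(vu\otimes e-e\otimes uv)$. The map $\varpi^{\otimes2}$ negates the first parenthesis and fixes the second, which must therefore vanish. So $vu=\lambda e$, and $\lambda\ne0$ because $u,v$ are invertible in $eAe$. We replace $u$ by $\lambda^{-1/2}u$, which preserves \eqref{Eq:dqmom}.
\end{proof}

\begin{lem}\label{Lem:Sigma}
There is an involutive algebra automorphism $\sigma$ of $R$ such that $\sigma\pr aP=\pr{\varpi(a)}{P^\dagger}$. It commutes with the action of $G$, and for all $f,g\in R$,
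\begin{equation}\label{Eq:Sigma}
 \sigma\br{f,g}=\br{\sigma f,\sigma g},\qquad(\sigma Df)^\dagger=-D(\sigma f).
\end{equation}
Moreover, $\pi\sigma=\pi$, and $J$ is the ideal generated by $R^-$, where $R^\pm=\{f\in R\mid\sigma f=\pm f\}$.
\end{lem}

\begin{proof}
The map $a\mapsto\X(\varpi^{-1}(a))^\dagger$ is an algebra morphism $A\to\Mat_N(R)$ sending $e_s$ to $\X(e_s)$. Hence there is an algebra endomorphism $\sigma$ of $R$ with $\sigma\X(\varpi(a))=\X(a)^\dagger$. By \eqref{Eq:dagger},
\[
 \sigma^2\X(\varpi^2(a))=\X(a)^{\dagger\dagger}=\X(\varpi^2(a)),
\]
so $\sigma^2=\id$. Consequently $(\sigma\X(a))^\dagger=\X(\varpi(a))$. As $\dagger$ preserves traces and reverses products, we deduce
\begin{gather*}
 \sigma\pr aP=\pr{\varpi(a)}{P^\dagger},\qquad\sigma\pr d{P,Q}=\pr{(\varpi^{\otimes2}d)^\circ}{P^\dagger,Q^\dagger},\\
 \big(\sigma[P,\X(a)]\big)^\dagger=-[P^\dagger,\X(\varpi(a))].
\end{gather*}
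By \eqref{Eq:Typed} and \eqref{Eq:Act}, these give \eqref{Eq:Sigma} on generators, and the Leibniz rule extends it to $R$. For $\gamma\in G$ we have $(\gamma P\gamma^{-1})^\dagger=\gamma P^\dagger\gamma^{-1}$, so $\sigma$ commutes with $\gamma$.

The generators of $J$ are the entries of the matrices $\X(\varpi(a))-\sigma\X(\varpi(a))$. They lie in $R^-$, and they show that $\pi\sigma=\pi$ on generators of $R$, hence on $R$. The latter equality implies $R^-\subset J$.
\end{proof}

\subsection{The theorem}

\begin{thm}[{\cite[Thms.~5.11 and 5.12]{AF}}]\label{Thm:Main}
Let $A$ be an algebra over $A_0$ with a choice of types, a typed anti-involution $\varpi$ and a $\varpi$-typed double bracket. Let $\alpha,\Theta,G$ be as in \S\ref{ss:Rep}. There is a unique antisymmetric biderivation of $\Rtw$ such that
\begin{equation}\label{Eq:BrTw}
 \br{\pi\pr aP,\pi\pr bQ}_\varpi=\tfrac12\pi\pr{\dgal{a,b}}{P,Q}+\tfrac12\pi\pr{\dgal{\varpi(a),b}}{P^\dagger,Q},
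\end{equation}
and it is $G$-invariant. For the standard $\Theta$ of Remark~\ref{Rem:Std}, this formula reads
\begin{equation}\label{Eq:BrInd}
 \br{a_{ij},b_{kl}}_\varpi=\tfrac12\dgal{a,b}_{kj,il}+\tfrac12\varepsilon_i\varepsilon_j\,\dgal{\varpi(a),b}_{k\theta(i),\theta(j)l}.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If the double bracket is quasi-Poisson, then $\br{-,-}_\varpi$ is quasi-Poisson for the action of $G$. Any moment map $\Phi$ can be rescaled by $A_0^\times$ so that $\Phi\,\varpi(\Phi)=1$, and then $\pi\X(\Phi)$ is a $G$-valued moment map.
 \item If the double bracket is Poisson, then $\br{-,-}_\varpi$ is Poisson. Any moment map $\mu$ can be shifted by $A_0$ so that $\mu+\varpi(\mu)=0$, and then $\pi\X(\mu)$ is a $\g$-valued moment map.
\end{enumerate}
\end{thm}

\begin{proof}
We use Lemma~\ref{Lem:Sigma} throughout. For $f\in R$, the element $f^+=\frac12(f+\sigma f)\in R^+$ satisfies $\pi f^+=\pi f$. So every element of $\Rtw$ lifts to $R^+$.

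\emph{The bracket.} If $f\in R^+$, the derivation $\br{f,-}$ preserves $R^-$, hence also $J$. Thus $\pi\br{f,g}$ depends on $g$ only through $\pi g$. By antisymmetry, the rule
\begin{equation}\label{Eq:Key1}
 \br{\pi f,\pi g}_\varpi=\pi\br{f,g}
\end{equation}
for $f,g\in R^+$ gives a well-defined antisymmetric biderivation of $\Rtw$, and \eqref{Eq:Key1} remains true when only one of $f,g$ lies in $R^+$. The group $G$ preserves $R^+$, $J$ and $\br{-,-}$, so it preserves $\br{-,-}_\varpi$. Taking $f=\pr aP^+$ and $g=\pr bQ$ gives \eqref{Eq:BrTw}, which determines the bracket. Taking further $P=E_{ji}$ and $Q=E_{lk}$ gives \eqref{Eq:BrInd}.

\emph{The action.} Let $f\in R^+$. Applying $\pi$ to the second identity in \eqref{Eq:Sigma} gives $(\pi Df)^\dagger=-\pi Df$, that is, $\pi Df\in\g\otimes\Rtw$. For $\xi\in\g$, we also have $\tr(\xi\,\pi Df)=\pi(\xi\cdot f)=\xi\cdot\pi f$. By the definition \eqref{Eq:D}, this means that
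\begin{equation}\label{Eq:Key2}
 D_\g(\pi f)=\pi Df\qquad\forall f\in R^+.
\end{equation}

\emph{The Jacobiator.} The subalgebra $R^+$ is closed under $\br{-,-}$. So \eqref{Eq:Key1} shows that the Jacobiator of $\br{-,-}_\varpi$ is given by $\Jac_\varpi(\pi f,\pi g,\pi h)=\pi\Jac(f,g,h)$ for $f,g,h\in R^+$. By Proposition~\ref{Pr:A}, this vanishes in case (ii). In case (i), the same proposition and \eqref{Eq:Key2} show that it equals
\[
 \tfrac14\pi\tr\big(Df\,[Dg,Dh]\big)=\tfrac14\tr\big(D_\g(\pi f)\,[D_\g(\pi g),D_\g(\pi h)]\big).
\]
This is \eqref{Eq:qP} for $G$.

\emph{Moment maps.} The normalisations are provided by Lemma~\ref{Lem:Norm}. The matrix $\Xi=\pi\X(\Phi)$ is block-diagonal and $\Xi^\dagger\Xi=\pi\X(\varpi(\Phi)\Phi)=\Id_N$. So $\Xi$ is a morphism to $G$, and it is equivariant since $G$ acts by conjugation. For $f\in R^+$, we combine \eqref{Eq:Key1}, Proposition~\ref{Pr:A} and \eqref{Eq:Key2} to get
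\[
 \br{\Xi,\pi f}_\varpi=\pi\br{\X(\Phi),f}=\tfrac12\big(\Xi\,D_\g(\pi f)+D_\g(\pi f)\,\Xi\big),
\]
which is \eqref{Eq:qmom}. In the same way, $Y=\pi\X(\mu)$ is block-diagonal and equivariant, $Y^\dagger=-Y$, and $\br{Y,\pi f}_\varpi=\pi Df=D_\g(\pi f)$, which is \eqref{Eq:mom}.
\end{proof}

The purely orthogonal and purely symplectic theorems of \cite{AF} are the cases $\fs\equiv1$ and $\fs\equiv-1$. Theorem~\ref{Thm:Intro} is the case $|I|=1$, $\Theta=\Id_N$.

\subsection{Additional remarks}

\begin{rem}
Expanding $\pi\Jac(f^+,g^+,h^+)$ and using $\pi\sigma=\pi$, we find for all $f,g,h\in R$
\[
 \Jac_\varpi(\pi f,\pi g,\pi h)=\tfrac14\pi\big(\Jac(f,g,h)+\Jac(\sigma f,g,h)+\Jac(f,\sigma g,h)+\Jac(f,g,\sigma h)\big).
\]
With \eqref{Eq:JacA}, this recovers the eight-term formula of \cite[Prop.~5.8]{AF} for an arbitrary $\varpi$-typed double bracket. Working with invariant lifts is what makes this expansion unnecessary.
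\end{rem}

\begin{rem}
The introduction of \cite{AF} raises the question of combining general linear factors with orthogonal and symplectic ones. One way to do so is to let $\varpi$ permute the idempotents, as for the symmetric quivers of \cite{DW}. Let $s\mapsto\bar s$ be an involution of $I$ preserving $\fs$ and $\alpha$. Assume that $\varpi(e_s)=e_{\bar s}$, that $\varpi^2(a)=\kappa a\kappa$, and that \eqref{Eq:Typed} holds. Take $\Theta\in\Gl_N$ with $\X(e_s)\Theta=\Theta\X(e_{\bar s})$ and $\Theta^T=\Theta\X(\kappa)$.

Then \eqref{Eq:dagger} still holds, and $\dagger$ only permutes the summands in \eqref{Eq:Act}. So the proofs of Lemma~\ref{Lem:Sigma} and Theorem~\ref{Thm:Main} apply to \eqref{Eq:BrTw} unchanged, for moment maps that are already normalised. Each pair $\{s,\bar s\}$ with $s\neq\bar s$ now contributes a factor $\Gl_{\alpha_s}$ to $G$, whose Lie algebra carries twice its trace form.
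\end{rem}

\end{document}
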